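# A Cascade of Phase Transitions in Minimax Rates for Covariate Shift on Approximate Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pointwise estimation of a $\beta$-Hölder regression function from two samples. The source covariates have a density on $\mathbb R^D$, and the target covariates lie within distance $\rho$ of a $d$-dimensional manifold. Wang, Deb and Mukherjee (2025) gave a two-phase minimax rate for this problem. We show that for $\beta>1$ the rate also depends on the smoothness $\gamma$ of the manifold. Their rate is correct when $\gamma\ge\beta$, but under their stated assumptions it can fail by a power of the sample size.

We determine the worst-case minimax rate, up to constants, for all $\beta$, $\gamma$, $\rho$ and both sample sizes, provided $D-d\ge\lceil\beta\rceil-1$. For $C^1$ manifolds there are $\lceil\beta\rceil-1$ additional phase transitions in $\rho$. Noise in the covariates can lower the risk, and the two samples together can be polynomially better than either alone. An estimator that knows only $\beta$ attains the rate outside an explicit window of parameters.

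## 1. Introduction

Labeled data from a target population are often scarce, while labeled data from a related source are plentiful. Under covariate shift the two populations share a regression function $f$ but have different covariate laws, $P_X$ and $Q_X$. When the target covariates concentrate near a low-dimensional manifold, density ratios are unbounded or do not exist. The value of the source sample must then be described geometrically.

The usual description counts the observations in a small ball around the point of interest $x^\star$. For $\beta\le1$ this suffices. For $\beta>1$ the arrangement of the observations also matters.

To see why, let the manifold be flat except for a narrow bump, with $x^\star$ on top. A linear function of the normal coordinate is perfectly smooth and vanishes on the flat part, so only the few target points on the bump can detect it. To exclude it we need the normal derivative of $f$, which must be learned from the source sample or from the noise around the manifold. Estimating that derivative at $x^\star$ raises the same difficulty one order higher. This paper solves the resulting recursion.

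### 1.1 Main contributions

Let $n_P$ and $n_Q$ be the sample sizes, and put
$$h_P=(n_P\vee1)^{-\frac1{2\beta+D}},\qquad h_Q=n_Q^{-\frac1{2\beta+d}},\qquad \bar h=\{n_Q(\rho\vee h_Q)^{d-D}\}^{-\frac1{2\beta+D}}.$$
Wang, Deb and Mukherjee (2025), henceforth WDM, state that the minimax squared risk is of order
$$\Big(n_P^{\frac{2\beta+d}{2\beta+D}}+n_Q\Big)^{-\frac{2\beta}{2\beta+d}}\ \text{ if }\rho\lesssim h_P\wedge h_Q,\qquad \big(n_P+n_Q\rho^{d-D}\big)^{-\frac{2\beta}{2\beta+D}}\ \text{ otherwise}.$$
In both phases this is of order $r_{\rm sm}^2$, where $r_{\rm sm}:=(h_P\wedge\bar h)^\beta$. Table 1 summarizes our rates.

| Regime | Worst-case minimax squared risk |
|---|---|
| $\gamma\ge\beta$, or $\beta\le1$, or $h_P\le h_Q$, or $\rho\ge h_Q^\gamma$ | $r_{\rm sm}^2$ |
| Otherwise, with $\rho\le\rho_1$ (this includes $\rho=0$) | $n_Q^{-\frac{2\beta}{2\beta+d}}\ \vee\ (n_P\vee1)^{-\frac{2(\beta-1)d}{(2\beta+D)(2\gamma+d)}}\,n_Q^{-\frac{2\gamma}{2\gamma+d}}$ |
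| Otherwise, with $\rho>\rho_1$ and $D-d\ge K$ | $\max_{0\le k\le K}r_k^2$ |

*Table 1. The quantities $\rho_1$, $r_k$ and $K\le\lceil\beta\rceil-1$ are defined in Section 2.3.*

1. **The rate.** Theorems 1 and 2 give matching nonasymptotic bounds with no logarithmic factors. The upper bound needs only second moments of the errors and lower bounds on the densities.

2. **The range of the two-phase rate.** WDM assume a $C^1$ manifold with bounded distortion, which corresponds to $\gamma=1$. For every $\beta>1$, the worst-case risk is then of larger order than $r_{\rm sm}^2$ whenever $\rho\ll h_Q\ll h_P$. Proposition 2 gives a single fixed design that satisfies their assumptions and violates their upper bound.

3. **Adaptation to the geometry.** Theorem 3 concerns estimators that use no information about $d$, $\rho$, $\gamma$, the manifold or the densities. One of them solves a quadratic program. Over a slightly larger function class, it is rate optimal for *every* pair $(P_X,Q_X)$.

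Two cases remain open. Our bounds need not match when $D-d<K$, which requires $\beta>2$ and $\rho>\rho_1$. Also, in the window described after Theorem 3, our rate-optimal estimator uses the covariate laws.

### 1.2 Related literature

Kpotufe and Martinet (2021) and Pathak, Ma and Wainwright (2022) quantify covariate shift through masses of balls, for $\beta\le1$. Bickel and Li (2007) obtain the intrinsic-dimension rate for local polynomials on a smooth manifold. Aswani, Bickel and Tomlin (2011) note that data on a manifold do not identify normal derivatives. In density estimation, the smoothness of the manifold caps the exponent in the upper bounds of Berenfeld and Hoffmann (2021). The closest work is WDM, whose model we adopt.

Rates that beat both single-sample rates were found by Schmidt-Hieber and Zamolodtchikov (2024), Zhou and Yang (2025) and Zamolodtchikov (2026). Those results concern integrated risk, with the two samples serving different regions. Here the gain occurs at one point, with the two samples estimating different derivatives. Bertin and Klutchnikoff (2026) show that local volume alone does not control polynomial evaluation in pointwise density estimation. Their domains are fixed and full-dimensional, and there is one sample.

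The reduction to a modulus of continuity is due to Donoho and Liu (1991) and Donoho (1994). The optimized weights of Section 2.4 go back to Sacks and Ylvisaker (1978); see also Armstrong and Kolesár (2018). We analyze them by comparison with population weights, a device used by Hirshberg and Wager (2021). Our main new step is the evaluation of the modulus on approximate manifolds.

### 1.3 Notation

Throughout, $1\le d<D$, $n_P\ge0$, $n_Q\ge1$, $n=n_P+n_Q$ and $0\le\rho\le1$. We write $\|\cdot\|$ for the maximum norm and $\|f\|_\nu$ for the norm of $L^2(\nu)$. We set $\ell=\lceil\beta\rceil-1$, $B=x^\star+[-1,1]^D$ and $0^0=1$. Constants, including those in $\lesssim$ and $\asymp$, depend only on $\beta,\gamma,d,D$ and the constants $c_0,M,L,\sigma$ below.

## 2. Problem Setup and Main Results

### 2.1 Modeling assumptions

We observe independent pairs $(X_i,Y_i)$, $1\le i\le n$. The first $n_P$ covariates have law $P_X$ and the others have law $Q_X$. We call $\mathsf d=(P_X,Q_X,x^\star)$ the *design*.

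**Assumption 1 (Covariate shift).** For all $i$, $\mathbb E[Y_i\mid X_i]=f(X_i)$ and $\operatorname{Var}(Y_i\mid X_i)\le\sigma^2$, where $\sigma>0$.

**Assumption 2 (Covariate laws).** Fix $\gamma\ge1$, $M\ge1$ and $0<c_0\le4^{-D}$.

1. $P_X\ge c_0\,\mathrm{Leb}$ on $B$.
2. $Q_X$ is the law of $\phi(V)+\rho U$, where $(V,U)$ has a density at least $c_0$ on $[-1,1]^d\times[-1,1]^D$. Moreover, $x^\star=\phi(0)+\rho u_0$ with $\|u_0\|\le1/2$.
3. The map $\phi$ is $M$-Lipschitz. There is a polynomial map $\pi$ of degree less than $\gamma$ with $\|\phi(v)-\phi(0)-\pi(v)\|\le M\|v\|^\gamma$ on $[-1,1]^d$.

We write $\mathcal D(\gamma,\rho)$ for the set of such designs. Part 3 holds for $\gamma$-Hölder maps, and for $\gamma=1$ it holds for all Lipschitz maps. The condition on $u_0$, which WDM do not impose, keeps $x^\star$ away from the edge of the tube, where the target density can degenerate.

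**Assumption 3 (Local Hölder smoothness).** The function $f$ belongs to $\Sigma(\beta,L)$. That is, $f$ is $\ell$ times differentiable on $B$, $|\partial^\alpha f(x^\star)|\le L$ for $|\alpha|\le\ell$, and
$$|\partial^\alpha f(x)-\partial^\alpha f(x^\star)|\le L\|x-x^\star\|^{\beta-\ell}\qquad(|\alpha|=\ell,\ x\in B).$$

This is the class of WDM, up to normalization and the convention at integer $\beta$.

We also use the Taylor class $\mathcal T(\beta,L)$. It consists of the measurable functions $f=T+R$ with $|R(x)|\le L\|x-x^\star\|^\beta$ on $B$, where $T$ is a polynomial in $x-x^\star$ of degree at most $\ell$ with coefficients bounded by $L$. Taylor's theorem gives $\Sigma(\beta,L)\subset\mathcal T(\beta,CL)$. We abbreviate the classes with $L=1$ to $\Sigma_1$ and $\mathcal T_1$.

As in WDM, the minimax risk is defined for a given design:
$$\mathfrak R(\mathcal F;\mathsf d)=\inf_{\hat f}\sup_{f\in\mathcal F}\mathbb E\big(\hat f-f(x^\star)\big)^2 .$$
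The supremum also runs over the error laws allowed by Assumption 1. The best rate that holds for all admissible designs is
$$\mathfrak R^\star=\sup_{\mathsf d\in\mathcal D(\gamma,\rho)}\mathfrak R(\Sigma(\beta,L);\mathsf d).$$

### 2.2 A linear estimator

Let $\mu$ be the restriction of $n_PP_X+n_QQ_X$ to $B$. For a finite measure $\nu$ on $B$, define the modulus
$$\omega(\mathcal F,\nu)=\sup\{f(x^\star):f\in\mathcal F,\ \|f\|_\nu\le1\}.$$
The following principle is classical. We prove the version we need in Appendix D.

**Proposition 1.** *For any design and $\mathcal F\in\{\Sigma_1,\mathcal T_1\}$, we have $\mathfrak R(L\mathcal F;\mathsf d)\asymp\omega(\mathcal F,\mu)^2$. The upper bound is attained by $\hat f=\sum_{i:X_i\in B}a(X_i)Y_i$, for a function $a$ that depends on the design.*

### 2.3 Upper and lower bounds

We say that the parameters are in the *rough regime* if
$$\beta>1,\qquad h_Q<h_P,\qquad \rho<h_Q^\gamma .$$
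For $0\le k\le\ell$, set
$$N_k=n_Q\rho^{2k},\qquad H_k=N_k^{-\frac1{2(\beta-k)+d}}\in(0,\infty],\qquad \theta=\frac d{2\gamma+d}.$$
Here $N_k$ acts as the target sample size for $k$-th normal derivatives, and $H_k$ is the matching bandwidth. For $k\ge1$, we have $H_k\ge h_P$ exactly when
$$\rho\le\rho_k:=h_P\,(h_Q/h_P)^{\frac{2\beta+d}{2k}}.$$

In the rough regime, let $K$ be the smallest $k\in\{1,\dots,\ell\}$ with $\rho\le\rho_k$, and let $K=\ell$ if there is none. Define
$$r_k=(h_P\wedge H_k)^{(\beta-k)\theta^k}\prod_{j=0}^{k-1}N_j^{-(1-\theta)\theta^j/2},\qquad 0\le k\le K. \tag{1}$$
In particular $r_0=h_Q^\beta=r_{\rm sm}$. Finally, put
$$r=\max_{0\le k\le K}r_k\ \text{ in the rough regime},\qquad r=r_{\rm sm}\ \text{ otherwise}.$$

**Theorem 1 (Upper bound).** *Under Assumptions 1–3, $\mathfrak R^\star\lesssim r^2$. If $\gamma\ge\beta$, then $\mathfrak R^\star\lesssim r_{\rm sm}^2$.*

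**Theorem 2 (Lower bound).** *We always have $\mathfrak R^\star\gtrsim r_{\rm sm}^2$. In the rough regime,*
$$\mathfrak R^\star\gtrsim\max_{0\le k\le K\wedge(D-d)}r_k^2 .$$
*Hence $\mathfrak R^\star\asymp r^2$ outside the rough regime, and inside it when $D-d\ge K$. In particular, this holds for all $n_P,n_Q,\rho$ if $D-d\ge\lceil\beta\rceil-1$.*

The lower bound uses uniform densities, Gaussian errors and functions in the ordinary uniform Hölder ball. Its manifolds are graphs with bounded $\gamma$-Hölder norm and bounded distortion.

**Remark 1 (The cascade).** Since $N_k^{-1/2}=H_k^{\beta-k+d/2}$ and $(1-\theta)d/2=\gamma\theta$,
$$\frac{r_{k+1}}{r_k}=\left\{\frac{(h_P\wedge H_{k+1})^{\beta-k-1}}{H_k^{\beta-k-\gamma}}\right\}^{\theta^{k+1}},\qquad k<K. \tag{2}$$
Take $\gamma=1$. The $H_k$ are nondecreasing (Lemma 3), so (2) gives $r=r_K$. Thus, for $\rho_{k-1}<\rho\le\rho_k$, with $\rho_0=0$,
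$$r^2=h_P^{2(\beta-k)\theta^k}\;n_Q^{-(1-\theta^k)}\;\rho^{-2(1-\theta)\sum_{j<k}j\theta^j}.$$
For $\rho_\ell<\rho<h_Q$, take $k=\ell$ and replace $h_P$ by $H_\ell$. The exponent of $\rho$ changes at each of $\rho_1<\dots<\rho_\ell$. The rate strictly decreases in $\rho$ on $(\rho_1,h_Q)$, so more noise helps there.

**Remark 2 (Comparison with WDM).** For $\gamma=1$, (2) gives
$$\frac{r_1}{r_0}=\left\{\frac{h_P}{h_Q}\wedge\Big(\frac{h_Q}\rho\Big)^{\frac2{2\beta-2+d}}\right\}^{(\beta-1)\theta}.$$
This diverges whenever $\rho\ll h_Q\ll h_P$, and $r_1^2$ is a lower bound in every codimension.

The argument of WDM relies on a lower bound for the smallest eigenvalue of the local Gram matrix. That matrix is singular for a flat manifold when $\beta>1$ and $n_P=\rho=0$. A different proof is therefore needed even for $\gamma\ge\beta$, where Theorem 1 confirms their rate. We do not dispute their lower bound.

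The manifolds in Theorem 2 depend on the sample sizes. The next result shows that allowing constants to depend on the manifold does not restore the two-phase rate.

**Proposition 2 (A fixed manifold).** *Let $1<\gamma<\beta$ and $\rho=0$. There is a fixed design in $\mathcal D(\gamma,0)$ with uniform densities, $\phi\in C^1([-1,1]^d;[-1,1]^D)$ and $I\preceq\nabla\phi^\top\nabla\phi\preceq2I$, that has the following property. For some $c,\epsilon>0$, along a sequence with $n_P,n_Q\to\infty$,*
$$\mathfrak R(\Sigma(\beta,L);\mathsf d)\ \ge\ c\,n_Q^{\epsilon}\,r_{\rm sm}^2 .$$

These manifolds are irregular only near $x^\star$. Our lower bounds therefore make no claim about the integrated risk.

### 2.4 Adaptive estimation

We now remove the dependence on the design, keeping $\beta$ known. Consider weights $\mathbf a\in\mathbb R^n$ with $a_i=0$ whenever $X_i\notin B$. Define the bias bounds
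$$\Lambda_{\mathcal T}(\mathbf a)=\sum_i|a_i|\,\|X_i-x^\star\|^\beta+\sum_{|\alpha|\le\ell}\Big|\sum_ia_i(X_i-x^\star)^\alpha-\mathbf 1\{\alpha=0\}\Big|$$
and, for $\beta>1$,
$$\Lambda_\Sigma(\mathbf a)=\sup_{f\in\Sigma_1}\Big|\sum_ia_if(X_i)-f(x^\star)\Big|.$$
For $\bullet\in\{\mathcal T,\Sigma\}$, let $\hat f_\bullet=\sum_i\hat a_iY_i$, where $\hat{\mathbf a}$ minimizes
$$\mathcal J_\bullet(\mathbf a)=\Lambda_\bullet(\mathbf a)^2+\sum_ia_i^2 .$$
The objective is strictly convex in $\mathbf a$ and continuous in the weights and covariates, so the minimizer is unique and measurable. Computing $\hat f_{\mathcal T}$ is a quadratic program. Neither estimator uses $L$, $\sigma$, or the domain from which an observation came.

**Theorem 3.** *Suppose Assumption 1 holds.*

*(a) For every design, with no assumption on $P_X$ or $Q_X$,*
$$\sup_{f\in\mathcal T(\beta,L)}\mathbb E\big(\hat f_{\mathcal T}-f(x^\star)\big)^2\lesssim\mathfrak R(\mathcal T(\beta,L);\mathsf d).$$

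*(b) Under Assumptions 2 and 3, both estimators have risk $\lesssim r^2$ outside the rough regime, and inside it when $\rho\le\rho_1$. They have risk $\lesssim r_{\rm sm}^2$ for all $\rho$ if $\gamma\ge\beta$.*

*(c) Under Assumptions 2 and 3, in the rough regime, $\hat f_\Sigma$ has risk $\lesssim r^2$ if $d<2\ell$, or if $d>2\ell$ and $\rho\ge n_Q^{-1/d}$. If $d=2\ell$, its risk is $\lesssim r^2\log^2(2n_Q)$.*

Apart from this logarithm, the only case not covered is the part of the rough regime where $\gamma<\beta$, $d>2\ell$ and $\rho_1<\rho<n_Q^{-1/d}$. There we do not know whether $r$ is attainable without knowing the design.

## 3. Worked Examples

We take $\gamma=d=1$. By Theorem 3, $\hat f_\Sigma$ then attains every rate below.

**Pooling.** Let $\beta=2$, $D=2$ and $\rho=0$. A source sample of size $m$ gives squared risk $m^{-2/3}$, and so does a target sample of size $m$. Together they give $m^{-7/9}$. The two-phase formula predicts $m^{-4/5}$.

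**Noise.** Let $\beta=3$, $D=3$, $n_P=0$ and $\rho=n_Q^{-t}$. Then $\mathfrak R^\star\asymp n_Q^{-e(t)}$, with $e(t)$ as follows.

| $t$ | $[0,\frac17]$ | $[\frac17,\frac14]$ | $[\frac14,\frac12]$ | $[\frac12,\infty]$ |
|---|---|---|---|---|
| $e(t)$ | $\frac{2+4t}3$ | $\frac{26-20t}{27}$ | $\frac{8-4t}9$ | $\frac23$ |

The two-phase formula predicts $e(t)=6/7$ for all $t\ge1/7$. That exponent is reached only at $t=1/7$.

## Appendix A. Proof of Theorem 1

Except in Appendix B, we translate so that $x^\star=0$. For $f\in\Sigma_1$ we write $f=T+R$, with $T$ the Taylor polynomial of degree $\ell$ at $0$. Then
$$|\partial^\alpha R(x)|\lesssim\|x\|^{\beta-|\alpha|}\qquad(|\alpha|\le\ell,\ x\in B). \tag{3}$$

Put $\varphi=\phi-\phi(0)$ and $\mathcal V_w=\{v:\|v\|\le w/(4M)\}$ for $0<w\le1$. By Assumption 2, for $v\in\mathcal V_w$,
$$\|\varphi(v)\|\le w/4,\qquad\|\pi(v)\|\le w/2,\qquad\|\varphi(v)-\pi(v)\|\le w^\gamma. \tag{4}$$

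Let $\nu_P$ be $c_0n_P\,\mathrm{Leb}$ restricted to $\{\|x\|\le h_P\}$. For $0<s\le1$, let $\nu_Q^s$ be the image of the measure $c_0n_Q\,dv\,du$ on $\mathcal V_s\times[-\frac12,\frac12]^D$ under $(v,u)\mapsto\varphi(v)+\rho u$. Both measures are supported in $B$. Assumption 2 gives $\nu_P\le n_PP_X$ and $\nu_Q^s\le n_QQ_X$. Hence $\nu^s:=\nu_P+\nu_Q^s\le\mu$, and $\omega(\mathcal F,\mu)\le\omega(\mathcal F,\nu^s)$.

We track the derivatives of $T$ along the polynomial approximation of the manifold:
$$g_k(w)=\max_{|\alpha|=k}\ \sup_{v\in\mathcal V_w}|\partial^\alpha T(\pi(v))|.$$
This is nondecreasing in $w$ and vanishes for $k>\ell$. Since $\pi(0)=0$, we have $|f(0)|\le g_0(w)$.

The following three lemmas are proved in Appendix D.

**Lemma 1.** *Let $\nu$ be a finite measure on $B$, $\mathcal F\in\{\Sigma_1,\mathcal T_1\}$ and $\omega=\omega(\mathcal F,\nu)$. There is $a\in L^2(\nu)$ with*
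$$\|a\|_\nu\le\omega,\qquad \sup_{f\in\mathcal F}\Big|\int af\,d\nu-f(0)\Big|\le\omega .$$

**Lemma 2.** *Let $f$ belong to $\Sigma_1$ or $\mathcal T_1$, with $\|f\|_{\nu^s}\le1$, and let $0\le k\le\ell$. Then*
$$g_k(h_P)\lesssim h_P^{\beta-k}. \tag{5}$$
*If $N_k>0$ and $0<w\le s$, then*
$$g_k(w)\lesssim e_k(w)+(N_kw^d)^{-1/2}+\sum_{j\ge1}w^{\gamma j}g_{k+j}(w), \tag{6}$$
*where $e_k(w)=(w\vee\rho)^{\beta-k}$ for $\Sigma_1$ and $e_k(w)=\rho^{-k}(w\vee\rho)^\beta$ for $\mathcal T_1$.*

**Lemma 3.** *In the rough regime, $h_Q=H_0\le H_1\le\dots\le H_\ell$. Fix $1\le m\le K$. Put $s_m=h_P\wedge H_m$ and $G_m=s_m^{\beta-m}$. For $k=m-1,\dots,0$, put*
$$s_k=H_k\wedge(N_kG_{k+1}^2)^{-\frac1{2\gamma+d}},\qquad G_k=(N_ks_k^d)^{-1/2}.$$
*Then:*

*(i) $N_kG_k^2s_k^d\le1$ for $k\le m$, and $G_k=s_k^{\beta-k}\vee s_k^\gamma G_{k+1}$ for $k<m$;*

*(ii) $G_0=\max_{k\le m}r_k$;*

*(iii) $\rho\le\rho^{1/\gamma}\le s_0\le\dots\le s_m\le h_P$.*

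*Proof of Theorem 1.* By Proposition 1 it suffices to bound $\omega(\Sigma_1,\mu)$. Note that $\omega(\Sigma_1,\mu)\lesssim\omega(\mathcal T_1,\mu)$.

**Step 1: outside the rough regime.** We show that
$$\omega(\mathcal T_1,\mu)\lesssim r_{\rm sm}. \tag{7}$$
Let $f\in\mathcal T_1$ satisfy $\|f\|_\mu\le1$. By (5), $|f(0)|\lesssim h_P^\beta$. Since $\bar h\ge h_Q$, this settles the case $h_P\le h_Q$. In the other cases we show that $|f(0)|\lesssim\bar h^\beta$.

Suppose $\rho>h_Q$, so that $\bar h\le\rho$. For each $v\in\mathcal V_\rho$, the cube $\varphi(v)+\rho[-\frac12,\frac12]^D$ contains $\{\|x\|\le\rho/4\}$. Hence $\nu_Q^1\gtrsim n_Q\rho^{d-D}\,\mathrm{Leb}$ on that set. The mean square of $f$ on $\{\|x\|\le\bar h/4\}$ is therefore $\lesssim(n_Q\rho^{d-D}\bar h^D)^{-1}=\bar h^{2\beta}$, and so is that of $T$. Equivalence of norms on polynomials gives $|T(0)|\lesssim\bar h^\beta$.

Suppose instead that $\rho\le h_Q$, so that $\bar h=h_Q$. If $\ell=0$, then (6) with $k=0$ and $w=h_Q$ gives the claim. Otherwise $\rho\ge h_Q^\gamma$, and multiplying (6) by $\rho^k$ yields
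$$\rho^kg_k(h_Q)\lesssim h_Q^\beta+\sum_{j\ge1}\rho^{k+j}g_{k+j}(h_Q).$$
Downward induction from $k=\ell$ gives $g_0(h_Q)\lesssim h_Q^\beta$.

**Step 2: a first bound in the rough regime.** Take $w=h_Q\wedge(n_Qh_P^{2\beta-2})^{-1/(2\gamma+d)}$. Then $w\le h_P$ and $e_0(w)\le h_Q^\beta\le(n_Qw^d)^{-1/2}$. By (5),
$$\sum_{j\ge1}w^{\gamma j}g_j(w)\lesssim w^\gamma h_P^{\beta-1}\le(n_Qw^d)^{-1/2}.$$
So (6) with $k=0$ gives
$$\omega(\mathcal T_1,\mu)\lesssim(n_Qw^d)^{-1/2}=h_Q^\beta\vee h_P^{(\beta-1)\theta}n_Q^{-\frac\gamma{2\gamma+d}}. \tag{8}$$
If $\gamma\ge\beta$, the right side equals $h_Q^\beta=r_{\rm sm}$. Together with (7), this proves the second claim of the theorem. If $\rho\le\rho_1$, the right side equals $r_0\vee r_1=r$.

**Step 3: the full recursion.** Apply Lemma 3 with $m=K$. We show that
$$\omega(\Sigma_1,\nu^{s_K})\lesssim G_0=r. \tag{9}$$
Let $f\in\Sigma_1$ satisfy $\|f\|_{\nu^{s_K}}\le1$. We prove $g_k(s_k)\lesssim G_k$ by downward induction.

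If $H_K\ge h_P$, extend the sequences by $s_k=h_P$ and $G_k=h_P^{\beta-k}$ for $K<k\le\ell$. The claim for all $k\ge K$ is then (5). If $H_K<h_P$, then $K=\ell$ and $s_\ell=H_\ell$. The claim for $k=\ell$ is then (6), whose sum vanishes.

In both cases $s_k\le s_{k+1}$ and $s_k^\gamma G_{k+1}\le G_k$ for every $k<\ell$. So for $k<K$ and $1\le j\le\ell-k$, the induction hypothesis gives
$$s_k^{\gamma j}g_{k+j}(s_k)\le s_k^\gamma s_{k+1}^\gamma\cdots s_{k+j-1}^\gamma\,g_{k+j}(s_{k+j})\lesssim s_k^\gamma\cdots s_{k+j-1}^\gamma G_{k+j}\le G_k.$$
Also $e_k(s_k)=s_k^{\beta-k}\le G_k$ and $(N_ks_k^d)^{-1/2}=G_k$. Hence (6) at $w=s_k$ gives $g_k(s_k)\lesssim G_k$. Taking $k=0$ proves (9), and the theorem follows. ∎

## Appendix B. Proofs of Theorem 2 and Proposition 2

By Proposition 1, it suffices to find a design and a function $f\in C\Sigma_1$ with $\|f\|_\mu\lesssim1$ and $f(x^\star)$ of the required order. We take $P_X$ uniform on $[-2,2]^D$, $(V,U)$ uniform, and $x^\star=\phi(0)$.

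On each Euclidean space, fix a smooth function $b$ with $0\le b\le1$, equal to $1$ on $\{\|y\|\le1/2\}$ and to $0$ on $\{\|y\|\ge1\}$. We use the following standard scaling fact.

**(S)** Let $0<s\le1$, and let $F$ be supported in $[-1,1]^D$ with derivatives up to order $\ell+1$ bounded by a constant. Then $f(x)=s^\beta F((x-x^\star)/s)$ has bounded $\beta$-Hölder norm on $\mathbb R^D$, so $f\in C\Sigma_1$. Moreover, $n_P\int f^2dP_X\lesssim n_Ps^{2\beta+D}$.

*Proof of Theorem 2.* **The bound $r_{\rm sm}$.** Take $\phi(v)=(v,0)$, $h=h_P\wedge\bar h$ and $f(x)=h^\beta b(x/h)$. Then $f(x^\star)=r_{\rm sm}$, and
$$\|f\|_\mu^2\lesssim n_Ph^{2\beta+D}+n_Qh^{2\beta+d}(1\wedge h/\rho)^{D-d}.$$
The first term is at most $1$. The second increases in $h$ and equals $1$ at $h=\bar h$.

**The rough regime.** Apply Lemma 3 with $m=K\wedge(D-d)$. Let $k\le m$ be the smallest index with $G_k=s_k^{\beta-k}$. By Lemma 3(i),
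$$G_i=G_k\prod_{j=i}^{k-1}s_j^\gamma\qquad(0\le i\le k). \tag{10}$$
For a small constant $\eta>0$, place $k$ nested bumps in $k$ different normal directions:
$$\phi(v)=\big(v,\ \eta s_0^\gamma b(v/s_0),\ \dots,\ \eta s_{k-1}^\gamma b(v/s_{k-1}),\ 0,\dots,0\big).$$
For small $\eta$, this map is $1$-Lipschitz and $I\preceq\nabla\phi^\top\nabla\phi\preceq2I$. Its $\gamma$-Hölder norm is bounded, by scaling. Also $s_j^\gamma|b(v/s_j)-1|\le(2\|v\|)^\gamma$. So Assumption 2 holds, with $\pi(v)=(v,0)$ if $\gamma>1$ and $\pi=0$ if $\gamma=1$.

Define
$$f(x)=G_k\;b\Big(\frac{x-x^\star}{s_k}\Big)\prod_{j=1}^kx_{d+j}.$$
We have $G_k=s_k^{\beta-k}$ and $x^\star_{d+j}=\eta s_{j-1}^\gamma\le s_k$. So $f$ has the form in (S) with $s=s_k\le h_P$. Thus $f\in C\Sigma_1$ and $n_P\int f^2dP_X\lesssim1$. By (10), $f(x^\star)=\eta^kG_0$.

It remains to bound the target contribution. Let $X=\phi(V)+\rho U$. If $f(X)\ne0$, then $\|V\|\le s_k+\rho\le2s_k$. Let $i\in\{0,\dots,k\}$ be the number of indices $j<k$ with $s_j<\|V\|$. Then $\|V\|\le2s_i$, an event of probability $\lesssim s_i^d$.

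For $j<i$, the $j$-th bump vanishes at $V$, so $|X_{d+j+1}|\le\rho$. For $i\le j<k$, Lemma 3(iii) gives $|X_{d+j+1}|\le s_j^\gamma+\rho\le2s_j^\gamma$. By (10), $|f(X)|\lesssim\rho^iG_i$. Therefore
$$n_Q\int f^2dQ_X\lesssim\sum_{i=0}^kn_Q\rho^{2i}G_i^2s_i^d\le k+1,$$
by Lemma 3(i). Hence $\mathfrak R^\star\gtrsim G_0^2=\max_{j\le m}r_j^2$. ∎

*Proof of Proposition 2.* Fix $\lambda>(\beta-1)/(\beta-\gamma)$, so that $\lambda>1$. Choose $t_1\in(0,1)$ with $t_1^{\lambda-1}\le1/4$, and put $t_{j+1}=t_j^\lambda$. Then $t_{j+1}\le t_j/4$. Let
$$\psi(v)=\eta\sum_{i\ge1}t_i^\gamma b(v/t_i),\qquad\phi(v)=(v,\psi(v),0,\dots,0).$$
The series converges in $C^1$ because $\gamma>1$. Moreover,
$$|\psi(v)-\psi(0)|\le\eta\sum_{i:\,t_i<2\|v\|}t_i^\gamma\le2\eta(2\|v\|)^\gamma.$$
For small $\eta$, the design therefore has all the stated properties.

For each $j$, put $y_j=\eta\sum_{i\le j}t_i^\gamma$ and
$$n_P=\lfloor t_j^{-(2\beta+D)}\rfloor,\qquad n_Q=\lfloor t_j^{-2(\beta-1)}t_{j+1}^{-(2\gamma+d)}\rfloor,$$
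$$f_j(x)=t_j^{\beta-1}(x_{d+1}-y_j)\,b\big(2(x-x^\star)/t_j\big).$$
We have $\eta t_{j+1}^\gamma\le x^\star_{d+1}-y_j\le2\eta t_{j+1}^\gamma\le t_j$. By (S), $f_j\in C\Sigma_1$ and $n_P\int f_j^2dP_X\lesssim1$. Also $f_j(x^\star)\gtrsim t_j^{\beta-1+\lambda\gamma}$.

If $f_j(\phi(v))\ne0$, then $\|v\|\le t_j/2$, and so $\psi(v)-y_j=\eta\sum_{i>j}t_i^\gamma b(v/t_i)$. This is at most $2\eta t_{j+1}^\gamma$, and it vanishes for $\|v\|\ge t_{j+1}$. Thus
$$n_Q\int f_j^2dQ_X\lesssim n_Qt_j^{2(\beta-1)}t_{j+1}^{2\gamma+d}\le1 .$$

Finally, $r_{\rm sm}\le h_Q^\beta\asymp t_j^{\beta\{2\beta-2+\lambda(2\gamma+d)\}/(2\beta+d)}$. Therefore
$$\frac{f_j(x^\star)}{r_{\rm sm}}\gtrsim t_j^{-\frac{d\{\lambda(\beta-\gamma)-(\beta-1)\}}{2\beta+d}},$$
which is at least a constant times a positive power of $n_Q$. ∎

## Appendix C. Proof of Theorem 3

Conditionally on the covariates, the risk of $\hat f_\bullet$ over its class is at most $(L^2\vee\sigma^2)\min_{\mathbf a}\mathcal J_\bullet(\mathbf a)$. It thus suffices to find comparison weights with small $\mathbb E\mathcal J_\bullet$. These weights may depend on the design.

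Let $\nu=\nu'+\nu''$ be a measure on $B$ with $\nu'\le n_PP_X$ and $\nu''\le n_QQ_X$. Take $a$ and $\omega$ from Lemma 1. Set
$$a_i=a(X_i)\frac{d\nu'}{d(n_PP_X)}(X_i)\quad(i\le n_P),\qquad a_i=a(X_i)\frac{d\nu''}{d(n_QQ_X)}(X_i)\quad(i>n_P).$$
For bounded $F$, let $Z(F)=\sum_ia_iF(X_i)-\int aF\,d\nu$. The two Radon–Nikodym derivatives are at most $1$, so independence gives
$$\mathbb EZ(F)=0,\qquad\mathbb EZ(F)^2\le\|aF\|_\nu^2,\qquad\mathbb E\sum_ia_i^2\le\omega^2. \tag{11}$$

**Part (a).** Take $\mathcal F=\mathcal T_1$ and $\nu=\mu$. Each monomial $x^\alpha$ with $|\alpha|\le\ell$ lies in $\mathcal T_1$. Lemma 1 then gives
$$\Lambda_{\mathcal T}(\mathbf a)\le\sum_i|a_i|\,\|X_i\|^\beta+\sum_{|\alpha|\le\ell}\big(|Z(x^\alpha)|+\omega\big).$$
The first sum has variance at most $\omega^2$. Its mean is $\int|a|\,\|x\|^\beta d\mu$. This is at most $\omega$, by Lemma 1 applied to the function $\operatorname{sign}(a(x))\|x\|^\beta\in\mathcal T_1$. With (11), we get $\mathbb E\mathcal J_{\mathcal T}(\mathbf a)\lesssim\omega(\mathcal T_1,\mu)^2$. Proposition 1 completes the proof.

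**Part (b).** Since $\mathcal J_\Sigma\lesssim\mathcal J_{\mathcal T}$, both estimators have risk $\lesssim\omega(\mathcal T_1,\mu)^2$ over $\Sigma(\beta,L)$. Now apply (7) and (8).

**Part (c).** Apply Lemma 3 with $m=K$, and write $s=s_K\ge h_Q$. Take $\mathcal F=\Sigma_1$, $\nu'=\nu_P$ and $\nu''=\nu_Q^s$. Then $\omega\lesssim r$ by (9). Lemma 1 and (11) give
$$\mathbb E\mathcal J_\Sigma(\mathbf a)\le3\omega^2+2\,\mathbb E\sup_{f\in\Sigma_1}Z(f)^2.$$
Split $Z=Z_P+Z_Q$ according to the two samples, and write $\|\cdot\|_{L^2}$ for the root mean square. By (11), the polynomial part $T$ of $f$ contributes $O(\omega)$ to $\|\sup_f|Z(f)|\|_{L^2}$. It remains to treat $R$.

Let $Z_\circ$ be either $Z_P$ or $Z_Q$, and let $|\nu_\circ|$ be the total mass of the corresponding measure. If all functions $F$ in a family are bounded by $t$ on the support of $\nu_\circ$, then
$$\big\|\sup_F|Z_\circ(F)|\big\|_{L^2}\le t\,\big(2|\nu_\circ|^{1/2}+1\big)\,\omega. \tag{12}$$
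Indeed, the sum of the $|a_i|$ over that sample has mean $\int|a|\,d\nu_\circ\le|\nu_\circ|^{1/2}\omega$ and variance at most $\omega^2$.

For the source, $|R|\lesssim h_P^\beta$ on the support of $\nu_P$, and $|\nu_P|\lesssim h_P^{-2\beta}$. So $Z_P(R)$ contributes $O(\omega)$.

For the target, put $\delta=\rho\vee n_Q^{-1/d}\le s$. Let $J$ be the largest integer with $2^{-J}s\ge\delta$. For $0\le j\le J$, divide $[-s,s]^D$ into $2^{jD}$ congruent cubes. The support of $\nu_Q^s$ lies in $[-s,s]^D$. It meets $O(2^{jd})$ of these cubes, because $\varphi$ is Lipschitz and $\rho\le2^{-j}s$.

On each cube of level $j$, let $R_j$ be the Taylor polynomial of $R$ of degree $\ell-1$ at the center. Let $R_{-1}=0$. By (3), $|R-R_j|\lesssim s^\beta2^{-j\ell}$ for $-1\le j\le J$.

On a cube $I$ of level $j$, the difference $R_j-R_{j-1}$ is thus a polynomial bounded by $Cs^\beta2^{-j\ell}$. Its coefficients in the monomial basis rescaled to $I$ obey the same bound, up to a constant. Applying (11) to each basis element, and then Cauchy–Schwarz over the cubes that meet the support,
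$$\big\|\sup_f|Z_Q(R_j-R_{j-1})|\big\|_{L^2}\lesssim s^\beta2^{-j\ell}\sum_I\|a\mathbf 1_I\|_\nu\lesssim s^\beta2^{j(d/2-\ell)}\,\omega .$$
We bound $R-R_J$ by (12), using $|\nu_Q^s|\lesssim n_Qs^d$ and $n_Qs^d\ge1$. Altogether,
$$\big\|\sup_f|Z_Q(R)|\big\|_{L^2}\lesssim\Big(\Delta+s^\beta\sum_{j=0}^J2^{j(d/2-\ell)}\Big)\omega,\qquad\Delta:=s^{\beta-\ell}\delta^\ell(n_Qs^d)^{1/2}.$$

If $\delta=\rho$, then $\rho\le s$ and Lemma 3(i) give
$$\Delta\le s^{\beta-K}\rho^K(n_Qs^d)^{1/2}=(N_KG_K^2s_K^d)^{1/2}\le1 .$$
If $\delta=n_Q^{-1/d}$ and $d\le2\ell$, then $\Delta\le n_Q^{1/2-\ell/d}\le1$. So $\Delta\le1$ in all the cases of (c).

The remaining term is $O(1)$ if $d<2\ell$. If $d=2\ell$, it is at most $J+1\lesssim\log(2n_Q)$. If $d>2\ell$, it is $\lesssim s^\beta2^{-J\ell}2^{Jd/2}\lesssim\Delta$, because $2^{Jd}\le n_Qs^d$. This proves (c). ∎

## Appendix D. Proofs of Auxiliary Results

*Proof of Lemma 1.* The class $\mathcal F$ is convex and symmetric. Let $p$ be its Minkowski functional on its linear span $E$. For $f\in E$ and $t>p(f)\vee\|f\|_\nu$, the function $f/t$ is admissible in the definition of $\omega$. Hence $|f(0)|\le\omega\{p(f)+\|f\|_\nu\}$.

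The functional $(f,f)\mapsto f(0)$ on the diagonal of $E\times L^2(\nu)$ is therefore dominated by the seminorm $(f,g)\mapsto\omega\{p(f)+\|g\|_\nu\}$. By Hahn–Banach it extends to a functional $\Phi_1(f)+\Phi_2(g)$ with $|\Phi_1(f)|\le\omega p(f)$ and $|\Phi_2(g)|\le\omega\|g\|_\nu$. Let $a$ be the Riesz representer of $\Phi_2$. Then $f(0)-\int af\,d\nu=\Phi_1(f)$, and $p\le1$ on $\mathcal F$. ∎

*Proof of Proposition 1.* Take $a$ from Lemma 1 with $\nu=\mu$. The estimator has mean $\int af\,d\mu$, so its bias is at most $L\omega$. Its variance is at most $(\sigma^2+\sup_Bf^2)\|a\|_\mu^2\lesssim\omega^2$.

Conversely, let $f\in\mathcal F$ satisfy $\|f\|_\mu\le1$, and set it to zero off $B$. Put $t=L\wedge\sigma$. With $N(0,\sigma^2)$ errors, the Kullback–Leibler divergence between the samples with regression functions $0$ and $tf$ is $t^2\|f\|_\mu^2/(2\sigma^2)\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. Le Cam's two-point bound then gives a risk of at least $t^2f(0)^2/16$. ∎

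*Proof of Lemma 2.* If $n_P=0$, then $h_P=1$ and (5) holds because $T$ has bounded coefficients. Otherwise the mean square of $f$ on $\{\|x\|\le h_P\}$ is $\lesssim(n_Ph_P^D)^{-1}=h_P^{2\beta}$, and so is that of $T$. Rescaling and equivalence of norms give $|\partial^\alpha T|\lesssim h_P^{\beta-|\alpha|}$ on this cube. By (4) the cube contains $\pi(\mathcal V_{h_P})$, which proves (5).

For (6), fix a smooth function $\chi$ with compact support in $(-\frac12,\frac12)^D$ such that $\int\chi q=q(0)$ for all polynomials $q$ of degree at most $\ell$. For $|\alpha|=k$ and $\|y\|\le w/4$, define
$$A_\alpha F(y)=(-\rho)^{-k}\int\partial^\alpha\chi(u)\,F(y+\rho u)\,du .$$
If $F$ has bounded derivatives up to order $k$, integration by parts gives $A_\alpha F(y)=\int\chi(u)\,\partial^\alpha F(y+\rho u)\,du$. In particular, $A_\alpha T=\partial^\alpha T$.

Next, $|A_\alpha R(y)|\lesssim e_k(w)$. For $\Sigma_1$ this follows from (3) and the integrated form. For $\mathcal T_1$ it follows directly from the definition of $A_\alpha$. Writing $T=f-R$ and using Cauchy–Schwarz,
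$$|\partial^\alpha T(y)|^2\lesssim e_k(w)^2+\rho^{-2k}\int_{[-1/2,1/2]^D}f(y+\rho u)^2\,du .$$
Put $y=\varphi(v)$ and average over $v\in\mathcal V_w$. Since $\|f\|_{\nu_Q^s}\le1$, the root mean square of $\partial^\alpha T\circ\varphi$ on $\mathcal V_w$ is $\lesssim e_k(w)+(N_kw^d)^{-1/2}$.

Expanding the polynomial $\partial^\alpha T$ about $\pi(v)$ and using (4),
$$|\partial^\alpha T(\varphi(v))-\partial^\alpha T(\pi(v))|\lesssim\sum_{j\ge1}w^{\gamma j}g_{k+j}(w)\qquad(v\in\mathcal V_w).$$
So the root mean square of $\partial^\alpha T\circ\pi$ on $\mathcal V_w$ is at most a constant times the right side of (6). This function is a polynomial in $v$ of degree at most $\ell\gamma$. Its supremum on a cube is therefore at most a constant times its root mean square, which proves (6). ∎

*Proof of Lemma 3.* If $\rho=0$, then $H_k=\infty$ for $k\ge1$. If $\rho>0$, then $H_k$ solves $n_QH^{2\beta+d}(\rho/H)^{2k}=1$, whose left side increases in $H$. When $H_k\ge\rho$, replacing $k$ by $k+1$ does not increase the left side at $H=H_k$, so $H_{k+1}\ge H_k$. Since $H_0=h_Q>\rho$, the sequence is nondecreasing. By the definition of $K$, we also have $H_k<h_P$ for $k<K$.

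(i) For $k<m$, $N_kG_k^2s_k^d=1$ by definition. For $k=m$, the inequality follows from $s_m\le H_m$. Now let $k<m$. The two upper bounds on $s_k$ in its definition are equivalent to $s_k^{\beta-k}\le G_k$ and $s_k^\gamma G_{k+1}\le G_k$. At least one of them is an equality.

(ii) Substituting $s_k$ into the definition of $G_k$ gives
$$G_k=H_k^{\beta-k}\vee G_{k+1}^\theta N_k^{-(1-\theta)/2}\qquad(k<m).$$
Iterating from $k=0$ and comparing with (1) gives $G_0=\max_{k\le m}r_k$.

(iii) We have $s_{m-1}\le H_{m-1}\le s_m\le h_P$. If $\rho=0$, then $m=1$ and we are done. If $\rho>0$, then $N_{k+1}=\rho^2N_k$ and (i) give
$$(N_kG_{k+1}^2)^{-1}\ge\rho^2s_{k+1}^d,\qquad\text{with equality if }k+1<m .$$
Both $s_m$ and every $H_k$ are at least $h_Q>\rho^{1/\gamma}$. If $s_{k+1}\ge\rho^{1/\gamma}$, then $\rho^2s_{k+1}^d\ge\rho^{(2\gamma+d)/\gamma}$, and so $s_k\ge\rho^{1/\gamma}$. This proves the lower bound by downward induction. Finally, for $k+1<m$, the equality case gives $s_k^{2\gamma+d}\le\rho^2s_{k+1}^d\le s_{k+1}^{2\gamma+d}$. ∎
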